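\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calA}{{\mathscr A}}
\newcommand{\calW}{{\mathscr W}}
\newcommand{\calH}{{\mathscr H}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\bigO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{{\mathsf e}}
\newcommand{\dn}{\partial_{\mathtt n}}
\newcommand{\dt}{\partial_{\mathtt s}}
\renewcommand{\d}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\1}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\dist}{\operatorname{dist}}
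\allowdisplaybreaks

\begin{document}

\title[The $\sqrt n$-correction at a regular edge point]{The $\sqrt n$-correction at an arbitrary regular edge point of a two-dimensional Coulomb system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Ameur has computed the term of order $\sqrt n$ in the edge density of a determinantal planar Coulomb gas, when the potential is real-analytic near the edge, the droplet is bounded by a regular Jordan curve, and there are no outposts. We prove that a formula of the same shape holds at every regular boundary point near which the potential is $C^{3,\alpha}$, whatever the rest of the droplet looks like. All global information is carried by one real number $\gamma_n=\bigO(\log n)$, which also determines the subleading kernel off the diagonal.

We evaluate $\gamma_n$ in terms of a Szeg\H{o} kernel for a class containing all real-analytic, strictly subharmonic potentials. Several components, cusps, double points and outposts are allowed. Examples show that $C^3$-smoothness is not enough, and that the exponent in the error term and the bound on $\gamma_n$ are optimal.
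\end{abstract}

\maketitle

\section{Introduction and main results}

We first describe the setting, which is that of \cite{A} with most of the global hypotheses removed. Our reference for potential theory is \cite{ST}.

\subsection{Planar Coulomb gas ensembles}
Write $dA=d^2z/\pi$ and $\Delta=\d\dbar$. Let $Q:\C\to\R\cup\{+\infty\}$ be lower semicontinuous and finite on some open set, with $\liminf_{z\to\infty}Q(z)/(2\log|z|)>1$. The Coulomb gas is the random configuration $\{z_j\}_1^n$ whose law is proportional to
$$\prod_{i<j}|z_i-z_j|^2\prod_je^{-nQ(z_j)}\,dA(z_j).$$
Let $\sigma$ be the equilibrium measure of $Q$ and $S$ its support, the droplet. We make one global assumption: \emph{$Q$ is H\"older continuous in a neighbourhood of $S$.}

Put $\check Q(z)=\int\log|z-w|^2\,d\sigma(w)+\mathrm{const}$, with the constant chosen so that $\check Q=Q$ on $S$. Then $\check Q\le Q$ almost everywhere. The coincidence set is the compact set $S^*=\{Q\le\check Q\}$. The components of $S^*\setminus S$ are the outposts.

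Fix $0<\alpha\le1$. When $\alpha=1$, a hypothesis $Q\in C^{3,\alpha}$ is to be read as $Q\in C^\infty$. We call $z_0\in\d S^*$ \emph{regular} if, in some neighbourhood of $z_0$, we have $Q\in C^{3,\alpha}$ and $\Delta Q>0$, and $S^*$ is the closure of one side of a $C^1$ arc. In that neighbourhood $S=S^*$. By the regularity theory for the obstacle problem \cite{Ca,KN} and Schauder estimates, the arc is then $C^{2,\alpha}$, and $\check Q$ is $C^{3,\alpha}$ up to the arc from the outside.

At a regular point, $\nu$ is the unit normal pointing out of $S$, and $\dn$, $\dt$ are the derivatives in the directions $\nu$, $i\nu$. The curvature is $\kappa=\dt\arg\nu$. We write $L=\log\Delta Q$.

\subsection{Intensity functions}
Let $\calW_n\subset L^2(\C,dA)$ consist of the functions $pe^{-nQ/2}$, where $p$ is a polynomial of degree less than $n$, and let $K_n(z,w)$ be its reproducing kernel. The $k$-point function of the gas is $\det(K_n(w_i,w_j))_{k\times k}$. In particular the density is $R_n(z)=K_n(z,z)$. These determinants do not change if $K_n$ is multiplied by a cocycle, that is, by $u(z)\overline{u(w)}$ with $u$ continuous and unimodular.

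\subsection{Main results}
Fix a regular point $z_0$. In the next formulas $\Delta Q$, $\nu$, $\kappa$ and the derivatives of $L$ are evaluated at $z_0$. For real $t$ and $\gamma$ put
$$C(t;\gamma)=\frac{\dn L}{\sqrt2}\,\frac{t\erfc t}2+\frac{e^{-t^2}}{\sqrt{2\pi}}\Big(\frac{t^2}6(\kappa-\dn L)-\frac5{12}\dn L-\frac\kappa3+\frac\gamma4\Big).$$
Building on Charlier's work \cite{C}, Ameur \cite{A} proved that the $\sqrt n$-correction to the edge density is $\sqrt{n\Delta Q}\,C(t;\dn L^S)$. Here $L^S$ is the bounded harmonic function off $S$ with boundary values $L$. He assumed that $Q$ is real-analytic near $\d S$, that $\d S$ is an everywhere regular Jordan curve, and that $S=S^*$. Our first theorem needs none of this.

To state it also off the diagonal, put $\calE(u)=\frac12e^{u^2}\erfc u$. For $\zeta,\eta\in\C$ let $u=(\zeta+\bar\eta)/2$, $v=(\zeta-\bar\eta)/2i$, and
\begin{align*}
q(\zeta,\eta)&=\tfrac16(\dn L-\kappa)u^2+\tfrac12\dt L\cdot uv+\tfrac12\kappa v^2,\\
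p(\zeta,\eta)&=\dn L\cdot u+\dt L\cdot v+2u\,q(\zeta,\eta)-(\re\zeta)\,q(\zeta,\zeta)-(\re\eta)\,q(\eta,\eta).
\end{align*}

\begin{thm}\label{local}
Let $z_0$ be any regular point. There are real numbers $\gamma_n=\bigO(\log n)$ such that for every $M$, uniformly for $|t|\le M\sqrt{\log n}$,
\begin{equation}\label{dens}
R_n\Big(z_0+\frac{t\nu}{\sqrt{2n\Delta Q}}\Big)=n\Delta Q\,\frac{\erfc t}2+\sqrt{n\Delta Q}\;C(t;\gamma_n)+\bigO\big(n^{\frac{1-\alpha}2}\log^{\bigO(1)}n\big).
\end{equation}
More generally, let $z=z_0+\zeta\nu/\sqrt{2n\Delta Q}$ and $w=z_0+\eta\nu/\sqrt{2n\Delta Q}$, where $|\zeta|,|\eta|\le M\sqrt{\log n}$. Up to a cocycle and an error of the same size, $K_n(z,w)$ equals
\begin{equation}\label{kern}
\begin{aligned}
e^{-\frac12((\re\zeta)^2+(\re\eta)^2)}\bigg[&\Big(n\Delta Q+\sqrt{\tfrac{n\Delta Q}2}\;p(\zeta,\eta)\Big)\calE(u)\\
&+\sqrt{\tfrac{n\Delta Q}{2\pi}}\Big(\frac{\gamma_n}4-\frac5{12}\dn L-\frac\kappa3-q(\zeta,\eta)\Big)\bigg].
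\end{aligned}
\end{equation}
\end{thm}

Thus, to this order, the rest of the system only displaces the edge at $z_0$, by the amount $\gamma_n/(8n\Delta Q)$. Taking $t=0$ shows that $\gamma_n$ is determined, up to $\bigO(n^{-\alpha/2}\log^{\bigO(1)}n)$, by the single value $R_n(z_0)$. Formula \eqref{kern} supplies the off-diagonal terms left undetermined in \cite{A}.

\smallskip

We next evaluate $\gamma_n$. Let $\Omega$ be the component of $\hat\C\setminus S$ which borders on $z_0$, and assume:
\begin{itemize}
\item[(H)] $Q$ is $C^{3,\alpha}$ and $\Delta Q>0$ near $S^*\cap\overline\Omega$, and $Q$ is real-analytic near those points of this set which are not regular.
\end{itemize}
This holds for every $Q$ which is real-analytic with $\Delta Q>0$ near $S^*$. By Sakai's theorem (see Section \ref{geom}), $\d\Omega$ is then regular apart from finitely many cusps and double points. The outposts in $\Omega$ are finitely many isolated points and analytic Jordan curves. Let $\Gamma$ be the union of $\d\Omega$ and these curves.

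Let $\calH_n$ be the space of holomorphic functions $p$ on $\Omega\setminus\{\infty\}$ which are of Smirnov class $E^2$ near $\d\Omega$, and are $\bigO(z^{n-1})$ at infinity if $\infty\in\Omega$. We give it the squared norm
$$\frac1{2\pi}\int_\Gamma|p|^2e^{-nQ}\frac{ds}{\sqrt{\Delta Q}}.$$
Let $\mathsf S_n(z,w)$ be its reproducing kernel multiplied by $e^{-n(\check Q(z)+\check Q(w))/2}$. We shall see that $\mathsf S_n(z,z_0)$ exists as a boundary value and that the following limit exists:
$$\gamma_n^*=4\lim_{x\downarrow0}\bigg(\frac{|\mathsf S_n(z_0+x\nu,z_0)|}{\sqrt{\Delta Q(z_0)}}-\frac1x\bigg).$$

\begin{thm}\label{global}
Under {\rm(H)} we have $\gamma_n=\gamma_n^*+\bigO(n^{-\beta})$ for some $\beta>0$. If $\overline\Omega$ contains no cusp, double point or isolated outpost, the error is $\bigO(n^{-\alpha/2}\log^{\bigO(1)}n)$.

The sequence $\gamma_n^*$ is bounded. It depends on $n$ only through the numbers $n\sigma(E)$ modulo $1$, where $E$ runs over the components of $\hat\C\setminus\Omega$. If $\Omega$ is simply connected and $\Gamma=\d\Omega$, then $\gamma_n^*=\dn L^S(z_0)$.
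\end{thm}

\begin{cor}\label{conn}
Suppose that $S=S^*$ is connected and that {\rm(H)} holds. Then Ameur's formula, that is, \eqref{dens} with $\dn L^S(z_0)$ in place of $\gamma_n$, holds with an error $\bigO(n^{1/2-\beta})$, even if the droplet has cusps and double points. If all points of $\d\Omega$ are regular, it holds with the error in \eqref{dens}.
\end{cor}

(Indeed, $\Omega$ is then simply connected.) Our last theorem marks the limits of these results.

\begin{thm}\label{sharp}
There are potentials whose droplet is the closed unit disc, with each of the following properties at $z_0=1$.
\begin{itemize}
\item[(a)] $Q\in C^\infty$, $Q=|z|^2$ near $S$, and $\gamma_n\le-c\log n$ for some $c>0$ and all large $n$.
\item[(b)] For a given $\alpha<1$: $Q\in C^{3,\alpha}$, $\Delta Q>0$, $S=S^*$, and the error in Corollary \ref{conn} at $t=0$ is at least $cn^{(1-\alpha)/2}$ for large $n$.
\item[(c)] $Q\in C^3$, $\Delta Q>0$, $S=S^*$, and $n^{-1/2}\big(R_n(1)-\frac n2\Delta Q(1)\big)$ is unbounded.
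\end{itemize}
\end{thm}

\begin{rem}
The leading term in \eqref{kern} is due to Hedenmalm and Wennman \cite{HW}, and to Cronvall and Wennman \cite{CW} for droplets with several analytic boundary curves. The subleading term for the elliptic Ginibre ensemble is found in \cite{LR,BE,Mo}, and radially symmetric spectral gaps are treated in \cite{ACC}. Byun, Hedenmalm, Wennman and Yoo \cite{BHWY} have recently expanded the density uniformly and to higher order. They assume a real-analytic potential and a connected droplet without singular points or outposts. For Szeg\H{o} kernels and outposts in this model, see \cite{AC,AC1,AJ}.

In the setting of \cite{A,BHWY} those papers have the sharper error terms, since we stop at order $\sqrt n$ and do not track the power of $\log n$. When (H) fails, Theorem \ref{local} still applies, but we have no closed formula for $\gamma_n$.
\end{rem}

\begin{rem}
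Our proofs use neither orthogonal polynomials nor Ward's identity. We write down an exact local reproducing formula, in the spirit of the bulk construction in \cite{BBS}. Its error function ansatz is related to the $\dbar$-problem of Its and Takhtajan \cite{IT} and to the solutions in \cite{He,HW2}. A holomorphic damping factor confines the construction to a small disc, at the cost of an error which is, to leading order, of rank one. That error produces $\gamma_n$. Hardy spaces with multipliers are used as by Widom \cite{W}, and the comparison of Cauchy and Szeg\H{o} kernels goes back to Kerzman and Stein \cite{KS}.
\end{rem}

\section{Existence and structure of the subleading kernel}\label{sec2}

In this section we prove Theorem \ref{local}. We take $z_0=0$ and $\nu(z_0)=1$, and write
$$z=x+iy,\qquad b_0=\Delta Q(0),\qquad \delta=n^{-1/2}\log n.$$
The notation $X\lesssim Y$ means $|X|\le CY$. Both $X\prec Y$ and $X=\bigO_\prec(Y)$ mean $|X|\le CY\log^Cn$. A quantity is \emph{negligible} if it is $\bigO(n^{-j})$, where $j$ can be made as large as we like by taking the constants $\Lambda$ and $N$ below large. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(dA)$, $P$ for the orthogonal projection onto $\calW_n$, and $K_w=K_n(\cdot,w)$.

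\subsection{Preliminaries}

\begin{lem}\label{std}
{\rm(i)} If $u\in\calW_n$, then $|u|^2\le n^Ce^{-n(Q-\check Q)}\|u\|^2$.

{\rm(ii)} Let $z$ range over a compact set near which $Q$ is $C^2$. If $v=ge^{-nQ/2}$ with $g$ holomorphic in the disc $D(z,n^{-1/2})$, then $|v(z)|^j\lesssim n\int_{D(z,n^{-1/2})}|v|^j\,dA$ for $j=1,2$.

{\rm(iii)} If $g\in C^1(\C)$, $\dbar g$ has compact support and $g=\bigO(|z|^{n-1})$ at infinity, then
$$\dist(ge^{-nQ/2},\calW_n)^2\lesssim\int|\dbar g|^2(1+|z|^2)e^{-n\check Q}\,dA.$$
\end{lem}

\begin{proof}
On $S$, (i) is the sub-mean inequality on discs of radius $n^{-1/\theta}$, where $\theta$ is the H\"older exponent of $Q$. It extends to $\C$ by the maximum principle \cite[Theorem III.2.1]{ST}. Part (ii) holds because $\log|v|+Cn|\cdot-z|^2$ is subharmonic.

For (iii), H\"ormander's theorem \cite[Section 4.2]{Ho} gives $h$ with $\dbar h=\dbar g$ such that $\int|h|^2e^{-n\check Q}(1+|z|^2)^{-1}dA$ is bounded by the right side. Then $g-h$ is a polynomial of degree less than $n$. Finally, $e^{-nQ}\lesssim e^{-n\check Q}(1+|z|^2)^{-1}$ almost everywhere for large $n$.
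\end{proof}

\begin{lem}\label{rho}
Near $0$ there are functions $\calV\in C^{3,\alpha}$ and $\rho\in C^{2,\alpha}$ with the following properties. We have $S=\{\rho\le0\}$, the function $\calV$ is holomorphic with real part $\check Q$ in $\{\rho>0\}$, and
$$Q-\re\calV=\rho^2+\bigO(|\rho|^{3+\alpha}).$$
On $\d S$ we have $\dbar\rho=\nu\sqrt{\Delta Q/2}$. The second order Taylor polynomial of $\rho$ at $0$ is
$$T=\sqrt{2b_0}\,\Big(x+\tfrac16(\dn L-\kappa)x^2+\tfrac12\dt L\cdot xy+\tfrac12\kappa y^2\Big).$$
\end{lem}

\begin{proof}
Define $\calV$ outside $S$ and take any $C^{3,\alpha}$ extension. The function $U=Q-\re\calV$ and its gradient vanish on $\d S$, where $\dn^2U=4\Delta Q$. On the tangent line at $a\in\d S$ we have $U=\bigO(|z-a|^4)$. So the cubic Taylor polynomial of $U$ at $a$ is divisible by the normal coordinate. Hence there is a unique real quadratic polynomial $T_a$ with $T_a(a)=0$, $\dn T_a(a)>0$ and $U=T_a^2+\bigO(|z-a|^{3+\alpha})$.

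If $h=|a-a'|$ is small, both $T_a$ and $T_{a'}$ are comparable to $h$ on the disc $D(a+Ch\nu(a),h)$. So $|T_a-T_{a'}|\lesssim h^{2+\alpha}$ on that disc. Thus the $T_a$ form a Whitney field, and Whitney's extension theorem provides $\rho$. The coefficient of $y^2$ in $T$ is fixed by the curvature of $\{\rho=0\}$. The others follow from $\Delta(T^2)=\Delta Q+\bigO(|z|^{1+\alpha})$.
\end{proof}

Fix a small disc $D_0=D(0,r)$ and put
$$D_+=D_0\cap\{\rho>-3\delta\},\qquad\calA=D_0\cap\{|\rho|<2\delta\}.$$
Since $\dbar\calV$ is $C^{2,\alpha}$ and vanishes for $\rho\ge0$, it is $\bigO(|\rho|^{2+\alpha})$. Subtracting from $\calV$ the Cauchy transform of $\1_{D_+}\dbar\calV$, we obtain a function $\calV_n$ which is holomorphic in $D_+$ and satisfies $\calV_n-\calV\prec\delta^{3+\alpha}$. Any function with these two properties will do. Put $\se=e^{n(\calV_n-Q)/2}$. Then $|\se|^2\lesssim e^{-n\rho^2/2}$ in $D_+$, and
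\begin{equation}\label{e}
|\se|^2=e^{-n\rho^2}\big(1+\bigO_\prec(\delta^{1+\alpha})\big)\qquad\text{where }|\rho|\lesssim\delta.
\end{equation}
For $u\in\calW_n$ the quotient $u/\se$ is holomorphic in $D_+$. By Lemma \ref{std}(i), with $\rho_-=\max(-\rho,0)$,
\begin{equation}\label{apriori}
|u/\se|\le n^Ce^{n\rho_-^2/2}\|u\|.
\end{equation}

We next construct the damping factor. In $D_+$ we have $x\ge-C_0|z|^2-C\delta$. Let $C_1=2C_0+1$ and $r\le1/(4C_1)$. Then
$$\re(C_1z^2-z)=2C_1x^2-x-C_1|z|^2\le-|z|^2+C\delta\qquad\text{in }D_+.$$
Let $\lambda=\Lambda\log n$. Let $\chi_0\in C_0^\infty(D_0)$ equal $1$ on $\frac12D_0$, and put
$$\ell=\chi_0\cdot\Big(1-\big(1-e^{\lambda(C_1z^2-z)}\big)^2\Big).$$
Then $\ell$ is holomorphic in $\frac12D_0$. In $D_+$ the derivative $\dbar\ell$ is negligible, and
\begin{equation}\label{ell}
|1-\ell|\lesssim\frac{\lambda^2|z|^2}{(1+\lambda|z|)^2},\qquad|\nabla\ell|\prec|z|.
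\end{equation}
Finally, let $\chi$ be a fixed smooth function of $\rho/\delta$ which vanishes for $\rho\le-2\delta$ and equals $1$ for $\rho\ge-\delta$.

\subsection{Two approximations of the kernel}
Throughout, $|w|\lesssim\sqrt{(\log n)/n}$, so that $w=o(\delta)$. Let $b$ be the first order Taylor polynomial of $\Delta Q$ at $0$. We write $T(z,\bar w)$ and $b(z,\bar w)$ for the polarizations of $T$ and $b$.

The function $\calE$ satisfies $\calE'(u)=2u\calE(u)-\pi^{-1/2}$ and $\calE(u)+\calE(-u)=e^{u^2}$. It is bounded for $\re u\ge0$, and $\calE(u)=(2\sqrt\pi u)^{-1}+\bigO(|u|^{-3})$ for $|\arg u|\le2\pi/3$.

Fix a large constant $A$. Call $z\in D_+$ \emph{near} if $|z|\le A\delta$, and \emph{far} otherwise. Since $\Delta(T^2)>0$ at $0$, we have $2\re T(z,\bar w)^2-T(z)^2-T(w)^2\le-c_1|z-w|^2$ for small $z,w$, with $c_1>0$. Hence
\begin{equation}\label{near}
\big|\se(w)\se(z)\calE(\sqrt n\,T(z,\bar w))\big|\lesssim e^{-c_1n|z-w|^2/2}+e^{-n\rho(z)^2/2}\qquad(z\text{ near}).
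\end{equation}
For far $z$ we have $|T(z,\bar w)|\asymp|z|$ and $|\arg T(z,\bar w)|\le2\pi/3$, if $r$ is small and $A$ is large. Hence
\begin{equation}\label{far}
\sqrt n\,\calE(\sqrt n\,T(z,\bar w))=\frac1{2\sqrt\pi\,T(z,0)}+\bigO\Big(\frac\delta{|z|^2}\Big)\qquad(z\text{ far}).
\end{equation}

Define a constant $c$ by $\bar c=-\pi^{-1/2}\big(\Delta T+\frac12\d L(0)\sqrt{b_0/2}\big)$. Lemma \ref{rho} gives
\begin{equation}\label{c}
\re c=-\sqrt{\frac{b_0}{2\pi}}\Big(\frac5{12}\dn L+\frac\kappa3\Big).
\end{equation}
Put
$$k_w(z)=n\,b(z,\bar w)\,\calE(\sqrt n\,T(z,\bar w))+\sqrt n\,c,\qquad f_0(z)=\frac{b(z,0)}{2\sqrt\pi\,T(z,0)}+c.$$
By \eqref{far}, $k_w/\sqrt n=f_0+\bigO(\delta/|z|^2)$ for far $z$. Our first approximation of $K_w$ is
$$F_w=\overline{\se(w)}\,\se\,\ell\,k_w\,\1_\calA.$$

\begin{lem}\label{primal}
We have $\|F_w\|_{L^1}\prec1$. The difference $F_w-PF_w$ is negligible in $L^2$, and also pointwise for $|z|\lesssim\sqrt{(\log n)/n}$.
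\end{lem}

\begin{proof}
By \eqref{near} and \eqref{far}, $|F_w|\prec\sqrt n/(|z|+\delta)$. This gives the $L^1$-bound, since $\calA$ has width $\bigO(\delta)$.

Let $g=\overline{\se(w)}\,\chi\ell k_we^{n\calV_n/2}$. The same estimates show that $\se(w)\se k_w$ is negligible where $|\rho|\ge\delta$. So $ge^{-nQ/2}-F_w$ is negligible. The function $e^{-n\check Q/2}\dbar g$ is negligible as well, because $\dbar\chi$ is supported in $\{-2\delta\le\rho\le-\delta\}\subset S$ and $\dbar\ell$ is negligible. Now apply Lemma \ref{std}(iii), and then (ii) to $ge^{-nQ/2}-PF_w$.
\end{proof}

The second approximation comes from Cauchy's formula. Let $\tilde\rho=T+\rho_1$, where $\rho_1$ is $\rho-T$ multiplied by a smooth function of $|z|/\delta$ which vanishes for $|z|\le\delta$ and equals $1$ for $|z|\ge2\delta$. Then $|\nabla^j\rho_1|\lesssim|z|^{2+\alpha-j}$ for $j\le2$, and \eqref{e} also holds with $\tilde\rho$ in place of $\rho$. Put $\Phi(u)=\frac12\erfc(-u)$, $B(z)=1-\frac12\d L(0)(z-w)$, and
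$$H_w(z)=\frac{\Phi(\sqrt n\,\tilde\rho(z))+B(z)\,\calE(\sqrt n\,T(w,\bar z))\,e^{-n\tilde\rho(z)^2}}{z-w}.$$
The numerator equals $1$ at $z=w$. Differentiating, we find that $\dbar H_w$ is the unit point mass at $w$ minus $h_we^{-n\tilde\rho^2}$, where
\begin{gather}
h_w=\overline{k_w}+nX_w\,\calE(\sqrt n\,T(w,\bar z))+\sqrt n\,Y_w,\label{h}\\
X_w=B\,\frac{\dbar\big(\tilde\rho^2-T(w,\bar z)^2\big)}{z-w}-b(w,\bar z),\qquad
Y_w=\frac{B\,\dbar T(w,\bar z)-\dbar\tilde\rho}{\sqrt\pi\,(z-w)}-\bar c.\notag
\end{gather}

If $\rho_1$ were zero, $X_w$ and $Y_w$ would be polynomials in $z,\bar z,w$. The quotient in $X_w$ would be the mean of $\Delta(T^2)(\xi,\bar z)$ over $\xi\in[w,z]$, which is $b(w,\bar z)+\frac12b_0\,\d L(0)(z-w)$ up to quadratic terms. By the choice of $B$, the polynomial $X_w$ would thus vanish to second order at the origin. By the choice of $c$, the polynomial $Y_w$ would vanish there.

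The actual $\rho_1$ adds $B\,\dbar(2T\rho_1+\rho_1^2)/(z-w)$ to $X_w$ and $-\dbar\rho_1/(\sqrt\pi(z-w))$ to $Y_w$. On its support $|z-w|\asymp|z|$. With $s=|z|+\delta$ we conclude that
\begin{equation}\label{XY}
|X_w|\lesssim s^{1+\alpha},\quad|Y_w|\lesssim s^\alpha,\quad|X_w-X_0|\lesssim\delta s^\alpha,\quad|Y_w-Y_0|\lesssim\delta^\alpha.
\end{equation}
Our second approximation is
$$g_w=\overline{\se(w)}\,\se\,\overline{\ell h_w}\,\vartheta\,\1_\calA,\qquad\text{where}\quad\vartheta=\frac{e^{-n\tilde\rho^2}}{|\se|^2\,\overline{\ell(w)}}=1+\bigO_\prec(\delta^{1+\alpha})\ \text{ on }\calA.$$

\begin{lem}\label{dual}
$\|K_w-Pg_w\|$ is negligible.
\end{lem}

\begin{proof}
Let $u\in\calW_n$ have norm $1$ and put $v=u/\se$. The integral of $\dbar(\chi\ell vH_w)$ vanishes, so
$$\ell(w)u(w)=\se(w)\int\chi\ell vh_we^{-n\tilde\rho^2}\,dA-\se(w)\int vH_w\,\dbar(\chi\ell)\,dA.$$
We estimate $v$ by \eqref{apriori}. By \eqref{near}, \eqref{far} and the bound $\Phi(u)\le e^{-u^2}$ for $u\le0$, the function $\se(w)H_we^{n\rho_-^2/2}$ is negligible on the support of $\dbar\chi$. It is bounded on the support of $\chi\dbar\ell$. So the last term is negligible. In the first term the region $|\rho|\ge\delta$ contributes negligibly, so we may replace $\chi$ by $\1_\calA$. Thus $u(w)-\langle u,g_w\rangle$ is negligible, uniformly in $u$.
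\end{proof}

We now compare the two approximations. Let $X,Y$ be defined as $X_0,Y_0$, but with $\rho$ in place of $\tilde\rho$. They agree with $X_0,Y_0$ for $|z|\ge2\delta$. Put
$$m=(\bar\ell-\ell)f_0+\bar\ell\,\Big(\frac{\bar X}{2\sqrt\pi\,T(z,0)}+\bar Y\Big),\qquad W=m\,\se\,\1_\calA.$$
These functions do not depend on $w$. By \eqref{ell} and the description of $X,Y$ above, in $D_+$ we have
\begin{equation}\label{m}
|m|\lesssim|z|^\alpha+\frac{\lambda^2|z|}{(1+\lambda|z|)^2}\prec|z|^\alpha,\qquad|\nabla m|\prec|z|^{\alpha-1}.
\end{equation}
For use in Section \ref{sec3}, note that on $\d S$, where $\rho=0$, the terms containing $B$ cancel:
\begin{equation}\label{mb}
\overline{m+\ell f_0}=-\frac{\ell\,\dbar\rho}{\sqrt\pi\,z}=-\frac{\ell\,\nu\sqrt{\Delta Q}}{\sqrt{2\pi}\,z}.
\end{equation}

\begin{lem}\label{key}
We have $g_w=F_w+\sqrt n\,\overline{\se(w)}\,W+\eps_w$, where $|\eps_w|\prec\sqrt n\,\delta^\alpha\1_\calA$. Consequently, up to a term in $\calW_n$ of negligible norm,
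\begin{equation}\label{K}
K_w=PF_w+\sqrt n\,\overline{\se(w)}\,PW+P\eps_w.
\end{equation}
Moreover $\|K_w-F_w\|\prec n^{1/4}$ and $\|K_w\|_{L^1(\calA)}\prec1$.
\end{lem}

\begin{proof}
Since $|\se(w)\se h_w|\lesssim n$, replacing $\vartheta$ by $1$ costs $\bigO_\prec(n\delta^{1+\alpha})=\bigO_\prec(\sqrt n\,\delta^\alpha)$. It remains to consider
$$\overline{\ell h_w}-\ell k_w=(\bar\ell-\ell)k_w+\bar\ell\,\big(n\overline{X_w}\,\calE(\sqrt n\,T(z,\bar w))+\sqrt n\,\overline{Y_w}\big).$$
For near $z$, the product of this with $\overline{\se(w)}\se$ is $\bigO_\prec(\sqrt n\,\delta^\alpha)$ by \eqref{ell}, \eqref{near} and \eqref{XY}. The same bound holds for $\sqrt n\,m$. For far $z$, \eqref{far} and \eqref{XY} show that the expression differs from $\sqrt n\,m$ by
$$\sqrt n\cdot\bigO_\prec\big(\delta+\delta|z|^{\alpha-1}+\delta^\alpha\big)=\bigO_\prec(\sqrt n\,\delta^\alpha).$$
This proves the first claim, and \eqref{K} follows from Lemma \ref{dual}.

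The area of $\calA$ is $\bigO(\delta)$, so $\|W\|\prec n^{-1/4}$ and $\|\eps_w\|\prec n^{1/4}\delta^\alpha$. The last two claims now follow from Lemma \ref{primal} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Let $z$ be in the same range as $w$. We evaluate \eqref{K} at $z$, term by term. By Lemma \ref{primal} and \eqref{ell}, $PF_w(z)=\se(z)\overline{\se(w)}k_w(z)+\bigO_\prec(1)$. By Lemma \ref{key}, $P\eps_w(z)=\langle\eps_w,K_z\rangle\prec\sqrt n\,\delta^\alpha$. Using \eqref{K} once more, now for $K_z$, we get
$$PW(z)=\langle W,K_z\rangle=\langle W,F_z\rangle+\sqrt n\,\se(z)\|PW\|^2+\bigO_\prec(\delta^\alpha).$$

In $\langle W,F_z\rangle$ we may replace $k_z$ by $\sqrt nf_0$ at a cost $\bigO_\prec(\delta^\alpha)$. Indeed, by \eqref{m} the near points contribute $\bigO_\prec(\delta^\alpha)$ both before and after the replacement. Over the far points $\xi\in\calA$ the change is $\bigO_\prec\big(\sqrt n\,\delta\int|\xi|^{\alpha-2}dA(\xi)\big)=\bigO_\prec(\delta^\alpha)$. Therefore
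\begin{equation}\label{mu}
PW(z)=\se(z)\mu_n+\bigO_\prec(\delta^\alpha),\qquad\mu_n:=\sqrt n\,\Big(\int_\calA m\,\overline{\ell f_0}\,|\se|^2\,dA+\|PW\|^2\Big).
\end{equation}
By \eqref{m}, $|m|(|m|+|\ell f_0|)\lesssim|y|^{\alpha-1}+\lambda^2(1+\lambda|y|)^{-2}$. For fixed $y$, the integral of $|\se|^2$ in $x$ is $\bigO(n^{-1/2})$. Hence $\mu_n=\bigO(\lambda)=\bigO(\log n)$.

We have shown that
$$K_n(z,w)=\se(z)\overline{\se(w)}\Big[n\,b(z,\bar w)\calE(\sqrt n\,T(z,\bar w))+\sqrt n\,(c+\mu_n)\Big]+\bigO_\prec(\sqrt n\,\delta^\alpha).$$
Since $K_n(0,0)$ is real, $\im(c+\mu_n)\prec\delta^\alpha$, so we may replace $c+\mu_n$ by its real part. We define
\begin{equation}\label{gamma}
\gamma_n=4\sqrt{2\pi/b_0}\,\re\mu_n.
\end{equation}
The argument of $\se$ provides the cocycle. By \eqref{e} we may replace $|\se|$ by $e^{-nT^2/2}$. In the rescaled variables,
$$\sqrt n\,T(z,\bar w)=u+\frac{q(\zeta,\eta)}{\sqrt{2nb_0}},\qquad b(z,\bar w)=b_0\Big(1+\frac{\dn L\cdot u+\dt L\cdot v}{\sqrt{2nb_0}}\Big).$$
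We expand to first order in $1/\sqrt{2nb_0}$, using the formula for $\calE'$ and \eqref{c}. By the bound \eqref{near} the remainder is $\bigO_\prec(1)$, and we obtain \eqref{kern}. Setting $\zeta=\eta=t$ gives \eqref{dens}. \qed

\section{Evaluation of the constant}\label{sec3}

We now assume (H) and prove Theorem \ref{global}, keeping the notation of Section \ref{sec2}.

\subsection{Singular points}\label{geom}
Consider a point of $\d S^*$ near which $Q$ is real-analytic and $\Delta Q>0$. Solving $\d Q(z,\xi)=\d\check Q(z)$ for $\xi$, with $Q$ polarized, gives a local Schwarz function for $\C\setminus S^*$. By Sakai's theorem \cite{Sa}, the point is regular or of one of the following types.
\begin{itemize}
\item A degenerate point: $S^*$ is locally a single point or an infinite subset of an analytic arc. In the latter case it is the whole arc, because $Q-\check Q$ is then real-analytic.
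\item A double point: $\C\setminus S^*$ locally consists of two domains, bounded by analytic arcs which touch only at the point.
\item A cusp: $\C\setminus S^*$ is locally the conformal image of a half-disc, under a map which is analytic at the centre and whose derivative has a simple zero there.
\end{itemize}
Compactness now gives the description of $\Gamma$ in the introduction. Let $Z$ be the finite set of cusps and double points on $\d\Omega$.

Let $\phi$ map $\Omega$ conformally onto a domain $G$, obtained from the unit disc by removing finitely many disjoint closed discs, with $\phi(0)=1$. Let $\calV$ and $\calL$ be multivalued holomorphic functions on $\Omega$ with real parts $\check Q$ and $L^S$, and put $J=\sqrt{\phi'}\,e^{\calL/4}$. By the Kellogg--Warschawski theorem and Schauder estimates, $\phi$ is $C^{2,\alpha}$ with $\phi'\ne0$, and $J$ is $C^{1,\alpha}$, up to $\d\Omega\setminus Z$. Let $Z'\subset\d G$ be the finite set corresponding to $Z$. Near $Z'$, the functions $\phi^{-1}$, $\calV\circ\phi^{-1}$ and $\calL\circ\phi^{-1}$ continue analytically across $\d G$.

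For small $\epsilon>0$, remove the discs $D(a,\epsilon^4/4)$, $a\in Z$. The arcs meeting at $a$ have finite order of contact, and \L{}ojasiewicz's inequality applies to $(Q-\check Q)\circ\phi^{-1}$ near $Z'$. So the following holds outside these discs, with various constants $C$ independent of $\epsilon$.
\begin{itemize}
\item The $\epsilon^C$-neighbourhood of $\Gamma$ is tubular, and along $\d\Omega$ its inner half lies in $S$.
\item Near $Z$, the functions $\phi,\calV,J$ continue analytically to this neighbourhood, and their derivatives up to order four are $\bigO(\epsilon^{-C})$. Along the rest of $\d\Omega$ we extend $\calV$ as a $C^{3,\alpha}$ function.
\item In the neighbourhood, $Q-\re\calV=2\Delta Q\cdot d^2\,(1+\bigO(\epsilon^{-C}|d|))\asymp d^2$, where $d$ is the signed distance to $\Gamma$.
\item In the rest of $\Omega$ we have $Q-\check Q\ge\epsilon^C$, except in fixed small discs about the isolated outposts.
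\end{itemize}
We take $\epsilon=n^{-\beta_0}$, with $\beta_0>0$ so small that all powers $\epsilon^{-C}$ which occur are at most $n^{\alpha/8}$. If $Z$ is empty, these powers are simply constants.

A \emph{collar} is the set of points outside the removed discs whose distance to $\Gamma$ is at most a fixed multiple of $\delta$. Subtracting from $\calV$ the Cauchy transform of $\dbar\calV$ over a collar, we get $\calV_n$, holomorphic in the union of $\Omega\setminus\{\infty\}$ and the collar, with $\calV_n-\calV\prec\delta^{3+\alpha}$. We use this choice in Section \ref{sec2}, so that $\se$ is now defined in that whole region. In a collar, $\se$ is negligible at distance $\gtrsim\delta$ from $\Gamma$. So the widths of collars are immaterial, and we shrink them without comment.

Call a multivalued function $f$ \emph{twisted} if $fe^{n\calV/2}$ is single-valued. Functions supported in $D_0$ are regarded as twisted by means of the branch of $\calV$ used in Section \ref{sec2}. For twisted $f,g$ put
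$$(f,g)=\frac1{2\pi}\int_\Gamma f\bar g\,\frac{ds}{\sqrt{\Delta Q}}.$$

\subsection{The Szeg\H{o} kernel}
The substitution $p=e^{n\calV/2}J\cdot(u\circ\phi)$ identifies $\calH_n$ with the Hardy space of multivalued functions $u$ on $G$ having prescribed unimodular multipliers. The squared norm becomes $\int|u|^2d\omega$. Here $d\omega=|d\zeta|/2\pi$ on $\d G$, and $\omega$ is a fixed finite measure on $\phi(\Gamma\setminus\d\Omega)$. The multipliers depend on $n$ only through the numbers $n\sigma(E)$ modulo $1$. They are the multipliers of a function $\Theta(\zeta)=\prod_j(\zeta-a_j)^{\theta_j}$, where $0\le\theta_j<1$ and the $a_j$ are the centres of the discs omitted from $G$.

\begin{lem}\label{szego}
For $\xi$ near $1$, the reproducing kernel of this Hardy space is
$$\mathsf k(\zeta,\xi)=\frac{\Theta(\zeta)}{\Theta(1/\bar\xi)}\,\frac1{1-\zeta\bar\xi}+\mathsf r(\zeta,\xi).$$
Here $\mathsf r$ is holomorphic in $\zeta$ in a fixed neighbourhood of $\overline G$, antiholomorphic in $\xi$ in a fixed neighbourhood of $1$, and bounded uniformly in $n$. If $G$ is the disc and $\Gamma=\d\Omega$, then $\Theta=1$ and $\mathsf r=0$.
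\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\omega)$ onto the Hardy space. Cauchy's formula for $u/\Theta$ shows that $\mathsf k(\cdot,\xi)=\Pi g^\xi$, where $g^\xi=0$ off $\d G$ and
$$\overline{g^\xi(\zeta)}=\frac{\Theta(\xi)}{\Theta(\zeta)}\,\frac{d\zeta}{i|d\zeta|}\,\frac1{\zeta-\xi}\qquad(\zeta\in\d G).$$
On the unit circle, $g^\xi=\overline{\Theta(\xi)/\Theta(1/\bar\zeta)}\,(1-\zeta\bar\xi)^{-1}$. This has the same pole and residue as the first term in the statement. The difference $g$ of $g^\xi$ and that term is therefore bounded, holomorphic in fixed annuli about the circles of $\d G$, and antiholomorphic in $\xi$ near $1$. We have $\mathsf r=\Pi g$.

By orthogonality, the Cauchy transform of the measure $\Theta\,\overline{(g-\Pi g)}\,d\omega$ vanishes off $\overline G$. By the jump formula, $\Theta\,\overline{(g-\Pi g)}\,|d\zeta|/d\zeta$ is then, on $\d G$, the boundary value of an $H^2$ function on fixed one-sided annuli in $G$, of bounded norm. Reflecting this function in the circles continues $\Pi g$ across $\d G$, with uniform bounds. The last assertion is clear.
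\end{proof}

The function $\mathsf s(z)=J(z)\overline{J(0)}\,\mathsf k(\phi(z),1)$ is twisted, and $|\mathsf s(z)|=|\mathsf S_n(z,0)|$. Since $\phi'(0)<0$, Taylor expansion at $0$ gives
$$\frac{\mathsf s(z)}{\sqrt{b_0}}=\frac1z+s_0+\bigO(|z|^\alpha),\qquad s_0=\frac14\calL'(0)+|\phi'(0)|\Big(\mathsf r(1,1)-\frac{\Theta'(1)}{\Theta(1)}\Big).$$
Moreover, $\mathsf s-\sqrt{b_0}/z$ is $\alpha$-H\"older near $0$, uniformly in $n$. Thus $\gamma_n^*=4\re s_0$. As $\re\calL'(0)=\dn L^S(0)$, this proves the second paragraph of Theorem \ref{global}.

Now put
$$f_1=\frac{\mathsf s}{\sqrt{2\pi}}-\ell f_0.$$
We have $T(z,0)=\sqrt{b_0/2}\,z\,\big(1+(\frac1{12}\dn L-\frac13\kappa-\frac i4\dt L)z\big)$. Together with \eqref{c}, this shows that $f_0=\sqrt{b_0/2\pi}\,z^{-1}+ia+\bigO(z)$ with $a$ real. So the poles cancel in $f_1$, which is $\alpha$-H\"older away from $Z$ with norm $\bigO_\prec(1)$, and
\begin{equation}\label{f1}
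4\sqrt{2\pi/b_0}\,\re f_1(0)=\gamma_n^*.
\end{equation}
In view of \eqref{gamma}, it remains to show that $\mu_n$ is close to $f_1(0)$.

\subsection{Reduction to boundary integrals}
Let $\mathsf K=K_0\,e^{n(Q-\calV)/2}$. This is a twisted holomorphic function on $\Omega$, and $|\mathsf K|=|K_0|$ on $\Gamma$. By Lemmas \ref{primal} and \ref{key}, the integral of $|K_0|$ over an $\bigO(\delta)$-neighbourhood of $\Gamma$ is $\bigO_\prec(1)$, and the $L^2$-norm of $K_0$ off $\frac14D_0$ is $\bigO_\prec(n^{1/4})$. Lemma \ref{std}(ii) then gives
\begin{equation}\label{traces}
\int_\Gamma|\mathsf K|\,ds\prec\sqrt n,\qquad\int_{\Gamma\setminus\frac12D_0}|\mathsf K|^2\,ds\prec n.
\end{equation}

\begin{lem}\label{orth}
$(m-f_1,\mathsf K)$ is negligible.
\end{lem}

\begin{proof}
Write $m-f_1=(m+\ell f_0)-\mathsf s/\sqrt{2\pi}$ and take principal values at $0$. Let $\xi\to1$ in the reproducing formula for $\mathsf k(\cdot,\xi)$. By Lemma \ref{szego} and Plemelj's formula, $\mathrm{p.v.}\,(\mathsf K,\mathsf s)=\frac12\mathsf K(0)$. On the other hand, with $\d\Omega$ positively oriented, \eqref{mb} and the Cauchy--Pompeiu formula give
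$$\sqrt{2\pi}\;\mathrm{p.v.}\,(\mathsf K,m+\ell f_0)=\frac{\mathrm{p.v.}}{2\pi i}\int_{\d\Omega}\mathsf K\ell\,\frac{dz}z=\frac12\mathsf K(0)+\int_\Omega\frac{\mathsf K\,\dbar\ell}z\,dA.$$
The last integral is negligible by Lemma \ref{std}(i).
\end{proof}

\begin{lem}\label{trace}
Let $f$ be a twisted function on a collar, vanishing in the discs $D(a,\epsilon^4/2)$, $a\in Z$. Suppose that $|f|\prec\epsilon^{-C}$, and that $|f(z)-f(z')|\prec\epsilon^{-C}\delta^\alpha$ for $|z-z'|\lesssim\delta$. Then
$$\int_{\mathrm{collar}}f\se\,\overline{K_0}\,dA=\sqrt{\frac{2\pi}n}\,(f,\mathsf K)+\bigO_\prec(\epsilon^{-C}\delta^\alpha).$$
\end{lem}

\begin{proof}
Put $\varrho=\sqrt{2\Delta Q}\,d$, and let $\nu$ be the normal to $\Gamma$ in the direction of increasing $d$. In the collar, $|\se|^2=e^{-n\varrho^2}(1+\bigO_\prec(\epsilon^{-C}\delta))$. The function $v=K_0/\se$ is holomorphic there, and $v=\mathsf K\,(1+\bigO_\prec(\delta))$ on $\Gamma$. Let $g$ be a mollification of $\bar f/\dbar\varrho$ at scale $\delta$. Then $|g\,\dbar\varrho-\bar f|+\delta|\nabla g|\prec\epsilon^{-C}\delta^\alpha$.

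Put $\Psi=\Phi(\sqrt n\,\varrho)-\1_{\varrho>0}$, so that $|\Psi|\le e^{-n\varrho^2}$. Stokes' theorem for the single-valued function $vg\Psi$ gives, up to negligible terms from the sides of the collar,
$$\sqrt{\frac n\pi}\int vg\,\dbar\varrho\,e^{-n\varrho^2}dA+\int v\Psi\,\dbar g\,dA=\frac1{2\pi}\int_\Gamma vg\,\nu\,ds.$$
On $\Gamma$ we have $\dbar\varrho=\nu\sqrt{\Delta Q/2}$. Multiply by $\sqrt{\pi/n}$, replace $g\,\dbar\varrho$ by $\bar f$, and conjugate. All errors are $\bigO_\prec(\epsilon^{-C}\delta^\alpha)$ times
$$\int_{\mathrm{collar}}|K_0|\,dA+n^{-1/2}\int_\Gamma|\mathsf K|\,ds\prec1.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{global}}
Write $X\approx Y$ if $X-Y$ is within the error claimed for $\gamma_n-\gamma_n^*$. By \eqref{m}, Lemma \ref{trace} applies to $m$. With \eqref{mu} and Lemma \ref{orth} we obtain
\begin{equation}\label{chain}
\se(0)\mu_n\approx\langle W,K_0\rangle\approx\sqrt{2\pi/n}\,(m,\mathsf K)\approx\sqrt{2\pi/n}\,(f_1,\mathsf K).
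\end{equation}
To evaluate the right side, we approximate $f_1$ by a function $f$ for which $f\se$ is nearly a weighted polynomial.

We first damp $f_1$ near $Z$. For $a'\in Z'$ let $a'_\epsilon$ be the point at distance $\epsilon$ from $a'$ on the outward normal to $G$. Put
$$f_2=f_1\prod_{a'\in Z'}\Big(\frac{\phi-a'}{\phi-a'_\epsilon}\Big)^N.$$
The product differs from $1$ by $\bigO(\epsilon/(\epsilon+\dist(\phi,Z')))$, and $f_1/J$ is bounded near $Z$. Hence $|f_1-f_2|\prec\epsilon$ on $\overline\Omega\cap\frac12D_0$, and $(f_1-f_2,f_1-f_2)\prec\epsilon$. By \eqref{traces},
\begin{equation}\label{f12}
(f_1-f_2,\mathsf K)\prec\sqrt{n\epsilon}.
\end{equation}
If $Z$ is empty then $f_2=f_1$. In the discs $D(a,\epsilon^4)$, $a\in Z$, we have $\dist(\phi,Z')\lesssim\epsilon^2$. So $|f_2|\lesssim\epsilon^{N-1}$ there, which is negligible.

Next extend $f_2$ to a collar, by analytic continuation near $Z$ and as an $\alpha$-H\"older function elsewhere. Let $f_3$ be its convolution with a radial mollifier at scale $\delta$. This has no effect where $f_2$ is holomorphic, and $f_3-f_2\prec\delta^\alpha$. The derivative $\dbar f_3$ vanishes in a fixed neighbourhood of $Z$. It is $\bigO_\prec(\delta^{\alpha-1})$ within distance $\bigO(\delta)$ of $\d\Omega$. Elsewhere it is negligible and supported near $\overline{D_0}$.

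Let $\Upsilon$ be a twisted holomorphic function near $\overline\Omega$ which vanishes to order $N$ on $Z$, is bounded, and is bounded below away from $Z$, uniformly in $n$. A product of powers $(z-a)^\theta$, with $a$ in $Z$ or interior to $S$, has these properties. Put
$$f_4(z)=f_3(z)-\Upsilon(z)\int\frac{\dbar f_3(\xi)}{\Upsilon(\xi)}\,\frac{dA(\xi)}{z-\xi},$$
integrating over the union of $\Omega$ and the collar. Then $f_4$ is twisted and holomorphic, and $f_4-f_2\prec\delta^\alpha$. It is negligible in the discs $D(a,\epsilon^4)$, and it is $\bigO(1/z)$ at infinity if $\infty\in\Omega$.

Finally, obtain $f$ from $f_4$ by cutting off smoothly in the annuli $\epsilon^4/2<|z-a|<\epsilon^4$, $a\in Z$, and inside $S$ at distance comparable to $\delta$ from $\d\Omega$. Extend $f$ by zero. Then $e^{-n\check Q/2}\,\dbar(fe^{n\calV_n/2})$ is negligible. By Lemma \ref{std}(iii) and (ii),
$$\langle f\se,K_0\rangle=P(f\se)(0)\approx f(0)\se(0)\approx f_1(0)\se(0).$$

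We compute the same product in a second way. By Section \ref{geom}, only a collar and the discs about the isolated outposts contribute more than negligibly. Near an isolated outpost $a$, the function $U=Q-\check Q$ is real-analytic. So $U\gtrsim|z-a|^{2j}$ for some $j$, and $U$ is uniformly convex in some direction because $\Delta U>0$. Thus $\int e^{-nU}dA\lesssim n^{-1/2-1/(2j)}$ there. As $K_0$ has $L^2$-norm $\bigO_\prec(n^{1/4})$ on the disc, the contribution is $\bigO_\prec(n^{-1/(4j)})$.

On a thin collar, Lemma \ref{trace} applies to $f$, with exponents $C$ independent of $N$. Using also \eqref{traces} and \eqref{f12}, we get
$$\langle f\se,K_0\rangle\approx\sqrt{2\pi/n}\,(f,\mathsf K)\approx\sqrt{2\pi/n}\,(f_1,\mathsf K).$$
Comparison with \eqref{chain} gives $\mu_n\approx f_1(0)$, since $|\se(0)|\asymp1$. The total error is $\bigO_\prec(\epsilon^{-C}\delta^\alpha+\epsilon^{1/2}+n^{-1/(4j)})$. It reduces to $\bigO_\prec(\delta^\alpha)$ when $Z$ is empty and there are no isolated outposts. By \eqref{gamma} and \eqref{f1}, the proof is complete. \qed

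\section{Sharpness}

We prove Theorem \ref{sharp}. For a radial potential, $R_n(1)=e^{-nQ(1)}\sum_{j<n}1/h_j$, where $h_j=\int|z|^{2j}e^{-nQ}dA$. A superscript $0$ refers to the Ginibre potential $Q^0=|z|^2$. For this potential $\check Q^0=1+2\log|z|$ outside the unit disc, and Stirling's formula gives $h_j^0\asymp e^{-n}n^{-1/2}$ for $n-\sqrt n\le j<n$.

\smallskip

(a) Choose a smooth radial $Q$ with $\check Q^0\le Q\le Q^0$. Let it equal $Q^0$ for $|z|\le3/2$ and for $|z|\ge3$, let it equal $\check Q^0+(|z|-2)^4$ near $|z|=2$, and let it exceed $\check Q^0$ elsewhere outside the unit disc. Its droplet is the unit disc, and $h_j\ge h_j^0$ for all $j$.

The annulus $||z|-2|<n^{-1/4}$ shows that $h_{n-i}\gtrsim9^{-i}e^{-n}n^{-1/4}$. So $h_{n-i}\ge2h^0_{n-i}$ for $1\le i\le c\log n$, if $c>0$ is small. It follows that $R_n^0(1)-R_n(1)\gtrsim\sqrt n\log n$. Since $\gamma_n^0\to0$ by Theorem \ref{global}, the claim follows from \eqref{dens}.

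\smallskip

(b) Let $Q=Q^0+\psi(|z|)$. Here $\psi\ge0$ is supported in $[\frac12,1]$, is smooth away from $1$, has small $C^2$-norm, and equals a positive multiple of $(1-r)^{3+\alpha}$ just to the left of $r=1$. The function equal to $Q$ in the unit disc and to $\check Q^0$ outside is $C^1$ and subharmonic. Hence $S=S^*$ is the unit disc. Both $L$ and $\nabla L$ vanish on the circle, so the main terms are those of the Ginibre ensemble. For that ensemble the error at $t=0$ is $\bigO_\prec(1)$, by Corollary \ref{conn} with $\alpha=1$.

We have $h_j\le h_j^0$ for all $j$. For $n-\sqrt n\le j<n$, a fixed proportion of $h_j^0$ comes from the annulus $n^{-1/2}<1-|z|<2n^{-1/2}$, where $n\psi\asymp n^{-(1+\alpha)/2}$. So $h_j\le(1-cn^{-(1+\alpha)/2})h_j^0$ for these $j$. Summing gives $R_n(1)-R_n^0(1)\gtrsim n^{(1-\alpha)/2}$.

\smallskip

(c) Let $g$ range over a small closed ball in the space of real $C^1$ functions on the circle, and put $\varphi=2(e^g-1)$. Fix a bump function $\psi$ on $\R$ with integral $1$, and a cut-off $\chi$ supported in $[\frac12,\frac32]$ and equal to $1$ near $1$. Define
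$$Q_g(re^{i\theta})=r^2+\chi(r)(r-1)^2\int\varphi(\theta+(r-1)s)\,\psi(s)\,ds.$$
For $1\le k\le3$, the derivatives of order $k$ of the integral are $\bigO(\|\varphi\|_{C^1}|r-1|^{1-k})$. Hence $\|Q_g-Q^0\|_{C^3}\lesssim\|\varphi\|_{C^1}$, and $Q_g\in C^3$ by approximation with smooth $g$. As in (b), $\Delta Q_g>0$ and $S=S^*$ is the unit disc. On the circle, $L=g$.

For fixed $n$, the number $I_n(g)=n^{-1/2}\big(R_n(1)-\frac n2\Delta Q_g(1)\big)$ is continuous in $g$. For smooth $g$, Corollary \ref{conn} gives
$$\lim_{n\to\infty}I_n(g)=\frac{e^{g(1)/2}}{\sqrt{2\pi}}\Big(-\frac14\sum_k|k|\,\hat g(k)-\frac5{12}\dn L(1)-\frac13\Big).$$
Here $\dn L(1)$ is bounded on the ball. The functional $\sum|k|\,\hat g(k)$ is unbounded in the $C^1$-norm, because harmonic conjugation is unbounded in the uniform norm. So each of the closed sets $\{g:\sup_n|I_n(g)|\le j\}$ has empty interior. By Baire's theorem, $I_n(g)$ is unbounded for some $g$. \qed

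\end{document}
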